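\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{algorithm,algorithmic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\free}[1]{K\langle #1\rangle}

\title{Matrix representations and normal forms\\ for small overlap monoids and algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every monoid with a finite presentation satisfying the small overlap condition $C(4)$ is linear. It embeds in a monoid of integer matrices whose dimension is at most quadratic in the length of the presentation. It follows that a randomly chosen finitely presented monoid is linear, and equationally Noetherian, with probability tending to $1$.

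We also extend small overlap theory to associative algebras over an arbitrary field. We assume only that the monomials occurring in the relations satisfy $C(4)$; the coefficients are unrestricted. For such an algebra we construct a basis indexed by a regular language and an embedding in a matrix algebra over a free algebra. We solve the uniform word problem with polynomially many field operations, and show that the Hilbert series is rational if the relations are homogeneous. Both embedding theorems are sharp: we exhibit a $C(3)$ monoid that is not linear over any commutative ring or division ring.
\end{abstract}

\section{Introduction}

In this paper we show that small overlap monoids have faithful matrix representations, and we extend small overlap theory from monoids to associative algebras.

The word problem is undecidable for finitely presented monoids, and hence also for finitely presented algebras. One way to obtain positive results is to limit how much the relations can interact. A \textit{piece} of a presentation is a word that occurs in at least two places in the relation words, and the presentation satisfies $C(n)$ if no relation word is a product of fewer than $n$ pieces. Remmers~\cite{Remmers} solved the word problem for $C(3)$ monoids. Kambites~\cite{K1,K2,K3} showed that the word problem of a $C(4)$ monoid is solvable in linear time, and that such a monoid is rational in the sense of Sakarovitch~\cite{Sak}. Mitchell and Tsalakou~\cite{MT} gave a practical algorithm for lexicographic normal forms. They also pointed out that the transducer constructed in~\cite{K2} has more than $10^{12}$ states even for $\langle a,b,c\mid a^2bc=acba\rangle$.

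The condition $C(4)$ is generic. Kambites~\cite{Kgen} proved this for a fixed number of relations, and Blachar, Greenfeld, and Shideler~\cite{BGS} proved it at low density in an analogue of Gromov's model. Theorems about $C(4)$ presentations therefore describe the typical finitely presented monoid.

For groups, small cancellation has strong structural consequences as well as algorithmic ones. By work of Wise~\cite{Wise}, Haglund and Wise~\cite{HW}, and Agol~\cite{Agol}, every finitely presented $C'(1/6)$ group is a group of integer matrices. Small overlap monoids are known to be residually finite (see~\cite[Section 4]{BGS}), but we know of no earlier result on their linearity. Our first result, Theorem~\ref{thm-monoid}, is the following, where $N$ denotes the total length of the relation words.
\begin{quote}
\textit{Every finitely presented $C(4)$ monoid embeds in $M_d(\Z)$ for some $d=O(N^2)$.}
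\end{quote}
In particular, Ehrenfeucht's compactness property for systems of equations, proved for free monoids by Albert and Lawrence~\cite{AL} and Guba~\cite{Guba}, holds in every $C(4)$ monoid.

Atkarskaya, Kanel-Belov, Plotkin, and Rips~\cite{AKPR} ask, for any variety of algebraic systems, whether weak interaction between the defining relations forces a resemblance to the free object. They answer this for quotients of the group algebra of a free group, obtaining a basis and a solution to the word problem under three axioms and with a small cancellation threshold of at least $10$. Their theory does not cover quotients of the free associative algebra $\free{A}$. These need not embed in any ring where the generators are invertible; the algebra with the single relation $a^2bc=acba$ is an example. Our main result, Theorem~\ref{thm-algebra}, answers the question for $\free{A}$.
\begin{quote}
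\textit{If the monomials occurring in $f_1,\ldots,f_r\in\free{A}$ satisfy $C(4)$, then the algebra $\free{A}/(f_1,\ldots,f_r)$ embeds in $M_d(\free{x,y})$ for some $d=O(N^2)$. It has an explicit basis indexed by a regular language, its word problem is solvable with polynomially many field operations, and its Hilbert series is rational if the $f_j$ are homogeneous.}
\end{quote}
The closest earlier embedding theorem that we know is due to Borisenko~\cite{Bor}. It treats finitely presented monomial algebras and needs no overlap condition.

Linear relations bring a new difficulty. A single word can be involved in linear dependencies with exponentially many others, and these propagate along chains of overlapping relation words. We show that under $C(4)$ each link of such a chain is governed by three subspaces of one vector space. Triples of subspaces have a finite classification, which is the case $D_4$ of Gabriel's theorem~\cite{Gab}. After a change of basis in each link, the dependencies can be solved by an automaton with four states.

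In Section~\ref{sec-pre} we fix notation and recall how to minimise a linear representation. In Section~\ref{sec-frames} we decompose the free monoid by means of objects that we call frames. These develop the clean overlap prefixes of~\cite{K1} and the special middle words of~\cite{MT}, although our proofs do not depend on those papers. In Section~\ref{sec-transducer} we compute frames using a transducer with $O(N^2)$ states. Sections~\ref{sec-monoids} and~\ref{sec-algebras} treat monoids and algebras, respectively. In Section~\ref{sec-c3} we show that neither embedding theorem holds for $C(3)$.

\section{Prerequisites}\label{sec-pre}

Throughout, $A$ is a finite non-empty alphabet and $K$ is a field. We regard the free monoid $A^*$, with empty word $\eps$, as a subset of the free group on $A$. We extend word length to a homomorphism $|\cdot|$ from this group to $\Z$. The term \textit{word} always means an element of a free monoid.

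\begin{de}
Let $\W\subseteq A^*$ be a finite set, whose elements are called \textit{relation words}. An \textit{occurrence} of a word $p$ in $\W$ is a triple $(W,u,v)$ with $W=upv\in\W$. A \textit{piece} is a word that is empty or has at least two occurrences in $\W$. The set $\W$ satisfies $C(n)$ if none of its elements is a product of fewer than $n$ pieces.

A monoid presentation satisfies $C(n)$ if the set of sides of its relations does. A presentation $\free{A}/(f_1,\ldots,f_r)$ satisfies $C(n)$ if the set of words having non-zero coefficient in some $f_j$ does.
\end{de}

As in~\cite{K3,MT}, a word may appear in several relations without becoming a piece. Every factor of a piece is a piece. In Sections~\ref{sec-pre} to~\ref{sec-algebras} we fix a non-empty set $\W$ satisfying $C(4)$, and we let $N$ be the sum of the lengths of its elements. The constants implied by the notation $O(\cdot)$ are absolute.

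Following~\cite{K1}, we write each $W\in\W$ as $X_WY_WZ_W$, where $X_W$ is the longest prefix and $Z_W$ the longest suffix of $W$ that is a piece. This is possible because $W$ is not a product of two pieces. Since $W$ is not a product of three pieces either, we have the following.
\begin{enumerate}[\rm (P1)]
\item The word $Y_W$ is not a piece. So it has only one occurrence in $\W$, and it is not a factor of any piece.
\item A piece that is a prefix of $W$ is a prefix of $X_W$. A piece that is a suffix of $W$ is a suffix of $Z_W$.
\end{enumerate}
An \textit{overlap} is a non-empty word that is a proper prefix of some relation word and a proper suffix of some relation word. Every overlap is a piece. We denote the set of overlaps by $\Omega$, and put $\Omega_0=\Omega\cup\{\eps\}$. Note that $|\Omega_0|\leq N$.

Let $\F$ be a ring. A \textit{linear representation} of dimension $d$ of a map $\Phi\colon A^*\to\F$ consists of a monoid homomorphism $\mu\colon A^*\to M_d(\F)$, a row $\lambda$, and a column $\gamma$, such that $\Phi(w)=\lambda\mu(w)\gamma$ for all $w$.

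We will take $\F$ to be $\Z$ or a free algebra $\free{B}$. These rings are semifirs; see~\cite[Sections 2.3--2.5]{Cohn}. This means that if the entries of a row $p\in\F^{1\times d}$ are right linearly dependent, then $pT$ has a zero entry for some $T\in GL_d(\F)$. The mirror statement holds for columns. The next lemma is a form of the classical minimisation of rational series, due to Sch\"utzenberger~\cite{Sch} and Fliess~\cite{Fli}.

\begin{lemma}\label{lem-min}
Let $(k,\F)$ be $(\Z,\Z)$ or $(K,\free{B})$. Suppose that a non-zero map $\Phi\colon A^*\to\F$ has a linear representation of dimension $d$, and extend $\Phi$ linearly to $k\langle A\rangle$. Then for some $e\leq d$ there is a $k$-algebra homomorphism $k\langle A\rangle\to M_e(\F)$ with kernel
\[
\{f : \Phi(ufv)=0\text{ for all }u,v\in A^*\}.
\]
\end{lemma}

\begin{proof}
Let $(\lambda,\mu,\gamma)$ be a linear representation of $\Phi$ of least dimension $e$. Suppose that a non-zero row $p$ satisfies $p\mu(w)\gamma=0$ for all $w$. Choose $T\in GL_e(\F)$ such that $pT$ has as many zero entries as possible. The non-zero entries of $pT$ are then right linearly independent, so the corresponding entries of $T^{-1}\mu(w)\gamma$ vanish for all $w$.

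After changing basis we may therefore assume that the first entry of $\mu(w)\gamma$ is $0$ for all $w$. Delete the first entries of $\lambda$ and $\gamma$, and the first row and column of $\mu(a)$ for each $a\in A$. By induction on $|w|$, the new column $\mu(w)\gamma$ is the old one without its first entry. So we have a representation of $\Phi$ of dimension $e-1$, which is a contradiction. By symmetry, no non-zero column is annihilated by all the rows $\lambda\mu(w)$.

Extend $\mu$ linearly. If $\lambda\mu(u)\mu(f)\mu(v)\gamma=0$ for all $u$ and $v$, then $\lambda\mu(u)\mu(f)=0$ for all $u$, and hence $\mu(f)=0$. The converse is clear.
\end{proof}

\section{Frames}\label{sec-frames}

In this section we describe the words that can be obtained from a given word by repeatedly replacing a relation word by an arbitrary relation word. The description depends only on $\W$, and so it serves for monoids and algebras alike.

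\begin{de}
A \textit{frame} with $n\geq0$ \textit{slots} is a tuple $F=(g_0,\ldots,g_n)$ such that $g_0,g_n\in A^*$ and $g_i\in A^*\cup\Omega^{-1}$ for $0<i<n$. If $g_i\in A^*$, then we put $s_i=\eps$ and $h_i=g_i$. Otherwise we put $s_i=g_i^{-1}$ and $h_i=\eps$.

A \textit{filling} of $F$ is a tuple $(W_1,\ldots,W_n)\in\W^n$ such that, for $0<i<n$, the word $s_i$ is a suffix of $W_i$ or a prefix of $W_{i+1}$. Its \textit{value} is the product $g_0W_1g_1\cdots W_ng_n$ in the free group.
\end{de}

For each $i$ with $s_i\neq\eps$, delete $s_i$ from the end of $W_i$ if it is a suffix of $W_i$, and from the start of $W_{i+1}$ otherwise. Let $T_i$ be what remains of $W_i$. By (P2), $T_i$ contains $Y_{W_i}$, and the value of the filling is the word
\begin{equation}\label{eq-value}
h_0T_1h_1\cdots T_nh_n.
\end{equation}
We call the copy of $Y_{W_i}$ inside $T_i$ the \textit{mark} of slot $i$. If $p_i=|g_0W_1\cdots W_{i-1}g_{i-1}|$, then this mark is preceded in~\eqref{eq-value} by $p_i+|X_{W_i}|$ letters.

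Slot $i$ is \textit{open} if $s_{i-1}$ is a suffix of $W_{i-1}$ and $s_i$ is a prefix of $W_{i+1}$. The first condition is omitted if $i=1$, and the second if $i=n$. If slot $i$ is open, then
\[
u=g_0W_1\cdots W_{i-1}g_{i-1}\qquad\text{and}\qquad v=g_iW_{i+1}\cdots W_ng_n
\]
are words, they contain the marks of all the other slots, and the value is $uW_iv$. We refer to this copy of $W_i$ as the \textit{content} of the slot. Replacing $W_i$ by any $W\in\W$ gives another filling, with value $uWv$. We call such a replacement a \textit{move} at slot $i$. Every move can be reversed.

\begin{ex}
The set $\W=\{ab^3a,cdc\}$ satisfies $C(4)$, and $\Omega=\{a,c\}$. The frame $(\eps,c^{-1},\eps)$ has the three fillings $(cdc,cdc)$, $(ab^3a,cdc)$, and $(cdc,ab^3a)$. Their values are $cdcdc$, $ab^3adc$, and $cdab^3a$. In the second filling, slot $1$ is open and slot $2$ is not.
\end{ex}

\begin{de}\label{de-sat}
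A frame is \textit{saturated} if no $g_i\in A^*$ can be written as $g'Vg''$, where $V\in\W$ and
\begin{enumerate}[\rm (i)]
\item either $g'\in A^*$, or $i>0$ and $g'=s^{-1}$ for an overlap $s$ that is a prefix of $V$; and
\item either $g''\in A^*$, or $i<n$ and $g''=t^{-1}$ for an overlap $t$ that is a suffix of $V$.
\end{enumerate}
\end{de}

\begin{thm}\label{thm-frames}
Every word $w\in A^*$ is the value of exactly one filling of exactly one saturated frame. The copies of relation words in $w$ are precisely the contents of the open slots of this filling.
\end{thm}

We prove Theorem~\ref{thm-frames} with the help of two lemmas.

\begin{lemma}\label{lem-occ}
If $w$ is the value of a filling of a saturated frame, then every copy of a relation word in $w$ is the content of an open slot.
\end{lemma}

\begin{proof}
Fix a copy of $V\in\W$ in~\eqref{eq-value}. Suppose first that it contains the mark of slot $i$. By (P1), $V=W_i$, and the copy is preceded by $p_i$ letters. We must show that slot $i$ is open.

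Assume that $i<n$ and that $s_i$ is not a prefix of $W_{i+1}$. Then $s_i$ is a suffix of $W_i$, and nothing was deleted from the start of $W_{i+1}$. So after its first $p_{i+1}=p_i+|W_i|-|s_i|$ letters, $w$ continues both with $s_i$ and with $X_{W_{i+1}}Y_{W_{i+1}}$. By (P1) the latter word is not a prefix of $s_i$. Hence $s_i$ is a prefix of $W_{i+1}$, which is a contradiction.

Similarly, assume that $i>1$ and that $s_{i-1}$ is not a suffix of $W_{i-1}$. Then the prefix of $w$ of length $p_i+|s_{i-1}|$ ends both with $s_{i-1}$ and with $Y_{W_{i-1}}Z_{W_{i-1}}$. This is impossible for the same reason, and so slot $i$ is open.

Suppose now that the copy of $V$ contains no mark. Then it lies inside $T_ih_iT_{i+1}$ for some $0\leq i\leq n$, where $T_0=T_{n+1}=\eps$. Write $V=sgt$, where $s$, $g$, and $t$ are the parts lying in $T_i$, $h_i$, and $T_{i+1}$. If $s\neq\eps$, then $s$ has an occurrence in $V$ and an occurrence in $W_i$. These are different, since otherwise the copy of $V$ would contain the mark of slot $i$. So $s$ is a piece, and likewise so is $t$.

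Since $V$ is not a product of two pieces, $g\neq\eps$. Therefore $g_i=h_i\in A^*$, the word $s$ is a suffix of $T_i$, and $t$ is a prefix of $T_{i+1}$. Nothing was deleted from the end of $W_i$ or from the start of $W_{i+1}$. So if $s\neq\eps$, then $i>0$ and $s$ is an overlap, and we put $g'=s^{-1}$. Otherwise we let $g'$ be the part of $g_i$ that precedes the copy of $V$. Defining $g''$ symmetrically, we get $g_i=g'Vg''$. This contradicts Definition~\ref{de-sat}.
\end{proof}

\begin{lemma}\label{lem-conn}
Let $F$ be a frame with $n$ slots, and let $\C_1,\ldots,\C_n$ be non-empty subsets of $\W$. Suppose that, for $0<i<n$, some word in $\C_i$ has suffix $s_i$ and some word in $\C_{i+1}$ has prefix $s_i$. Then any two fillings in $\C_1\times\cdots\times\C_n$ are joined by a sequence of moves within this set, and every slot is open in some filling in this set.
\end{lemma}

\begin{proof}
Fix $Q_i\in\C_i$ with suffix $s_i$ for each $i$, and start from any filling in $\C_1\times\cdots\times\C_n$. Suppose that $s_{k-1}$ is not a prefix of $W_k$ for some $k$, and take the largest such $k$. Then $s_{k-1}$ is a suffix of $W_{k-1}$, and so slot $k$ is open. Replace $W_k$ by a word in $\C_k$ with prefix $s_{k-1}$.

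By repeating this step we reach a filling in which $s_{k-1}$ is a prefix of $W_k$ for every $k$. Now slot $1$ is open, and we replace $W_1$ by $Q_1$. This opens slot $2$, and we replace $W_2$ by $Q_2$, and so on. Each slot is open in its turn, and we end at $(Q_1,\ldots,Q_n)$ regardless of where we began.
\end{proof}

By the definition of an overlap, Lemma~\ref{lem-conn} always applies with $\C_1=\cdots=\C_n=\W$.

\begin{proof}[Proof of Theorem~\ref{thm-frames}]
The word $w$ is the value of the empty filling of the frame $(w)$. Suppose that $w$ is the value of a filling of a frame that is not saturated, with $g_i=g'Vg''$ as in Definition~\ref{de-sat}. Replace $g_i$ by the two entries $g',g''$, and put $V$ in the new slot. This gives a filling with the same value and one more slot. By~\eqref{eq-value} there are at most $|w|$ slots, so this process ends with a saturated frame. The second assertion of the theorem is Lemma~\ref{lem-occ}.

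For uniqueness, suppose that $w$ is the value of fillings of saturated frames $F$ and $F'$. By Lemma~\ref{lem-occ}, any sequence of moves for $F$ starting at $w$ is also a sequence of moves for $F'$. Consider one such move, from $uVv$ to $uV'v$. The mark inside $V$, or $V'$, is common to both frames. All the other marks of either frame lie in $u$ or $v$, and are undisturbed. So the move does not affect whether the mark of a given slot of $F$ is also a mark of $F'$.

By Lemma~\ref{lem-conn}, any slot of $F$ can be opened by a sequence of moves. At that point its mark is a mark of $F'$, by Lemma~\ref{lem-occ}. Hence every mark of $F$ in $w$ is a mark of $F'$, and the converse holds by symmetry.

By (P1), the marks determine $W_1,\ldots,W_n$. If $n=0$, then $g_0=w$. Otherwise the factors of $w$ before, between, and after the marks are $g_0X_{W_1}$, $Z_{W_i}g_iX_{W_{i+1}}$, and $Z_{W_n}g_n$. These determine the $g_i$.
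\end{proof}

From now on we speak of \textit{the} frame and \textit{the} filling of a word.

\section{A small transducer}\label{sec-transducer}

Let $\Sigma=A\cup(\Omega_0\times\W\times\Omega_0)$. If $w\in A^*$ has frame $(g_0,\ldots,g_n)$ and filling $(W_1,\ldots,W_n)$, then the \textit{code} of $w$ is
\[
\kappa(w)=h_0\,(s_0,W_1,s_1)\,h_1\cdots(s_{n-1},W_n,s_n)\,h_n\in\Sigma^*.
\]
The code determines both the frame and the filling. In this section a \textit{transducer} is a finite automaton in which every edge reads a letter of $A$ and outputs an element of $\Sigma\cup\{\eps\}$.

\begin{prop}\label{prop-trans}
There is a transducer with $O(N^2)$ states such that every $w\in A^*$ is read by exactly one accepting path, and the output of this path is $\kappa(w)$. It can be constructed from $A$ and $\W$ in polynomial time.
\end{prop}

\begin{proof}
We call an entry $g_i\in A^*$ of a frame a \textit{gap}. A frame fails to be saturated exactly when some gap $g_i$ satisfies one of the conditions below. Here $V\in\W$, and $s$ and $t$ denote overlaps that are a prefix and a suffix of $V$, respectively.
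\begin{enumerate}[\rm (a)]
\item $V$ is a factor of $g_i$;
\item $i>0$ and $s^{-1}V$ is a prefix of $g_i$;
\item $i<n$ and $Vt^{-1}$ is a suffix of $g_i$;
\item $0<i<n$ and $g_i=s^{-1}Vt^{-1}$.
\end{enumerate}

\noindent\textbf{Gaps.} After reading a prefix $u$ of the gap $g_i$, the transducer is in a \textit{gap state}. This records whether $i>0$, the longest suffix of $u$ that is a prefix of a relation word, and also $u$ itself so long as $u$ is a factor of a relation word. There are $O(N^2)$ possibilities. The record is updated deterministically when a letter is read, and the letter is copied to the output.

The record determines whether $u$ ends in a relation word, and whether $i>0$ and $u=s^{-1}V$. We discard the states for which either holds, thereby excluding (a) and (b). The record also determines whether (c) or (d) would hold if $u$ were the whole gap and $i<n$. If neither would, then we call the state an \textit{exit state}. The initial state is the gap state with $u=\eps$ and $i=0$, and the final states are the gap states.

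\medskip
\noindent\textbf{Slots.} There is a \textit{junction state} $(s,e)$ for each $s\in\Omega$ and $e\in\{0,1\}$. The value $e=1$ means that $s$ is to be deleted from the start of the next relation word. Consider a junction state $(s,e)$, or an exit state, in which case we put $s=\eps$ and $e=0$. Let $t\in\Omega_0$ and $W\in\W$, where $W$ is required to have prefix $s$ if $e=1$. Let $T$ be obtained from $W$ by deleting the prefix $s$ if $e=1$, and deleting $t$ if it is a suffix of $W$. Then $T\neq\eps$.

We add a path from the given state that reads $T$, outputs $(s,W,t)$ on its first edge, and has no other output. It ends at the gap state with $u=\eps$ and $i>0$ if $t=\eps$. It ends at $(t,0)$ if $t$ is a non-empty suffix of $W$, and at $(t,1)$ otherwise.

Finally, we identify interior states of these paths when they have the same endpoint and the same word remaining to be read, so that each interior state has a single outgoing edge. There are $O(N)$ endpoints. For a given endpoint the remaining word is a suffix of $W$, or of $Wt^{-1}$, for some $W\in\W$, and so there are at most $N$ possibilities. Hence there are $O(N^2)$ states in total.

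\medskip
By construction, the accepting paths are in bijection with the fillings of saturated frames. The path corresponding to a filling reads the word~\eqref{eq-value} and outputs its code. The proposition now follows from Theorem~\ref{thm-frames}.
\end{proof}

\begin{cor}\label{cor-rep}
Let $\F$ be a ring, let $\omega\colon\Sigma^*\to M_k(\F)$ be a monoid homomorphism, and let $\alpha$ be a row and $\beta$ a column over $\F$. Then $w\mapsto\alpha\,\omega(\kappa(w))\,\beta$ has a linear representation of dimension $O(kN^2)$.
\end{cor}

\begin{proof}
We use block matrices indexed by the states of the transducer. The $(q,q')$ block of $\mu(a)$ is the sum of $\omega(z)$ over the edges from $q$ to $q'$ that read $a$, where $z$ is the output of the edge. The row $\lambda$ has $\alpha$ at the initial state, the column $\gamma$ has $\beta$ at each final state, and their other blocks are zero. Then $\lambda\mu(w)\gamma$ is a sum over the accepting paths that read $w$, and there is exactly one such path.
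\end{proof}

\section{Small overlap monoids are linear}\label{sec-monoids}

In this section $M$ is defined by a finite $C(4)$ presentation $\langle A\mid R\rangle$ with set of relation words $\W$. We write $u\equiv v$ if $u$ and $v$ represent the same element of $M$.

\begin{thm}\label{thm-monoid}
The monoid $M$ embeds in the multiplicative monoid $M_d(\Z)$ for some $d=O(N^2)$.
\end{thm}

The \textit{complements} of $W\in\W$ are the members of its class $[W]$ under the equivalence relation on $\W$ generated by $R$. An \textit{$R$-move} is a move that replaces a relation word by one of its complements. By Theorem~\ref{thm-frames}, $u\equiv v$ if and only if $u$ and $v$ have the same frame and their fillings are joined by $R$-moves.

A slot of a filling is \textit{live} if it can be opened by a possibly empty sequence of $R$-moves. Equivalent words have the same live slots. To find these slots, we define truth values $\xi_0,\ldots,\xi_n$ and $\eta_0,\ldots,\eta_n$. Let $\xi_0$ and $\eta_n$ be true, and for $1\leq i\leq n$ let
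\begin{equation}\label{eq-bits}
\begin{aligned}
\xi_i&\iff W_i\text{ has suffix }s_i,\text{ or }\xi_{i-1}\text{ holds and a word in }[W_i]\text{ has suffix }s_i;\\
\eta_{i-1}&\iff W_i\text{ has prefix }s_{i-1},\text{ or }\eta_i\text{ holds and a word in }[W_i]\text{ has prefix }s_{i-1}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem-live}
Slot $i$ is live if and only if $\xi_{i-1}$ and $\eta_i$ are both true.
\end{lemma}

\begin{proof}
We show by induction on $i\geq1$ that $\xi_i$ holds if and only if $R$-moves at slots $1,\ldots,i$ can produce a filling whose $i$th entry has suffix $s_i$. This is clear if $W_i$ already has that suffix. Otherwise $i<n$ and $s_i$ is a prefix of $W_{i+1}$.

In this case, if $\xi_i$ holds, then by induction we can open slot $i$ using moves at earlier slots, and then insert a complement with suffix $s_i$. Conversely, any successful sequence includes a move at slot $i$. The moves preceding the first such move show that $\xi_{i-1}$ holds, and the final entry in slot $i$ is a complement with suffix $s_i$. This completes the induction. The mirror statement holds for $\eta_i$.

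While the entry in slot $i$ is unchanged, moves to its left and moves to its right are independent. So slot $i$ can be opened if $\xi_{i-1}$ and $\eta_i$ hold. Conversely, a shortest sequence opening slot $i$ contains no move at slot $i$. Its moves on the left establish $\xi_{i-1}$, and its moves on the right establish $\eta_i$.
\end{proof}

Let $\nu(w)$ be obtained from $\kappa(w)$ by replacing $(s_{i-1},W_i,s_i)$ by the new symbol $(s_{i-1},[W_i],s_i)$ whenever slot $i$ is live.

\begin{lemma}\label{lem-inv}
If $u,v\in A^*$, then $u\equiv v$ if and only if $\nu(u)=\nu(v)$.
\end{lemma}

\begin{proof}
An $R$-move changes only the entry in a live slot, and it preserves the class of that entry. So $u\equiv v$ implies that $\nu(u)=\nu(v)$.

Conversely, suppose that $\nu(u)=\nu(v)$. Then $u$ and $v$ have the same frame, the same live slots, the same entries in the other slots, and the same classes $\C_i=[W_i]$. Let $j,\ldots,k$ be a maximal interval of live slots. If $j>1$, then the entry $W_{j-1}$ never changes, and so it has suffix $s_{j-1}$ because slot $j$ can be opened. Similarly, if $k<n$, then $W_{k+1}$ has prefix $s_k$. Hence every move for the frame $(\eps,g_j,\ldots,g_{k-1},\eps)$ is a move for the frame of $u$.

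If $j\leq i<k$, then slots $i$ and $i+1$ can both be opened. So some word in $\C_{i+1}$ has prefix $s_i$, and some word in $\C_i$ has suffix $s_i$. By Lemma~\ref{lem-conn}, $R$-moves transform the entries of $u$ in slots $j,\ldots,k$ into those of $v$. Treating each interval in turn gives $u\equiv v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-monoid}]
Identify the letters that can occur in the words $\nu(w)$ with the digits $1,\ldots,m-1$ in some base $m$. Let $\Phi(w)$ be the integer with numeral $\nu(w)$. Since no digit is zero, $\Phi(u)=\Phi(v)$ if and only if $u\equiv v$. For a digit $c$, put
\[
\theta(c)=\begin{pmatrix}m&0\\c&1\end{pmatrix}.
\]
The lower left entry of $\theta(c_1)\cdots\theta(c_l)$ is the integer with numeral $c_1\cdots c_l$.

We define $\omega\colon\Sigma^*\to M_8(\Z)$ using $2\times2$ blocks indexed by pairs $(\xi,\eta)$ of truth values. For $a\in A$, the matrix $\omega(a)$ is block diagonal with blocks $\theta(a)$. The block of $\omega(s,W,t)$ in position $((\xi,\eta),(\xi',\eta'))$ is zero unless~\eqref{eq-bits} holds with
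\[
(s_{i-1},W_i,s_i)=(s,W,t),\qquad(\xi_{i-1},\eta_{i-1})=(\xi,\eta),\qquad(\xi_i,\eta_i)=(\xi',\eta').
\]
When it does hold, the block is $\theta(s,[W],t)$ if $\xi$ and $\eta'$ are true, and $\theta(s,W,t)$ otherwise. Let $\alpha$ have $(0,1)$ in the blocks where $\xi$ is true, let $\beta$ have $(1,0)^T$ in the blocks where $\eta$ is true, and let their other blocks be zero.

The recurrences~\eqref{eq-bits} have exactly one solution with $\xi_0$ and $\eta_n$ true. So Lemma~\ref{lem-live} gives $\Phi(w)=\alpha\,\omega(\kappa(w))\,\beta$. By Corollary~\ref{cor-rep} and Lemma~\ref{lem-min}, there is a homomorphism $\rho\colon A^*\to M_d(\Z)$ with $d=O(N^2)$ such that $\rho(u)=\rho(v)$ if and only if $\Phi(puq)=\Phi(pvq)$ for all words $p$ and $q$. This holds if and only if $u\equiv v$.
\end{proof}

A monoid is \textit{equationally Noetherian} if every system of equations in finitely many unknowns, with constants allowed, has the same solutions as one of its finite subsystems.

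\begin{cor}
Every finitely presented $C(4)$ monoid is equationally Noetherian.
\end{cor}

\begin{proof}
We argue as in~\cite{Guba}. In $M_d(\Z)$, a system in $k$ unknowns amounts to a set of integer polynomial equations in $kd^2$ variables. By Hilbert's basis theorem, finitely many of these imply the rest.
\end{proof}

By~\cite{Kgen}, a random presentation with a fixed number of relations on $m\geq2$ generators satisfies $C(4)$ with probability tending to $1$ as its length grows. By~\cite[Section 4]{BGS}, the same is true for $\lfloor m^{2\delta l}\rfloor$ uniformly chosen relations between distinct non-empty words of length at most $l$, provided that $0<\delta<1/8$. In both models, therefore, a random monoid is linear over $\Z$ and equationally Noetherian with probability tending to $1$.

\begin{remark}
Every rational function is computed by an unambiguous transducer~\cite[Chapter IV]{Ber}. So the use of numerals and Lemma~\ref{lem-min} above shows that every rational monoid is linear over $\Z$. Combined with~\cite{K2,K3}, this gives a second proof of Theorem~\ref{thm-monoid}, but without the polynomial bound on $d$.
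\end{remark}

\section{Small overlap algebras}\label{sec-algebras}

This section has five parts. We state the main theorem, choose bases adapted to the overlaps, construct a basis of the algebra, deduce the embedding and the rationality of the Hilbert series, and finally consider the word problem.

\subsection{Statement of the theorem}

Let $I$ be the ideal of $\free{A}$ generated by $f_1,\ldots,f_r$, and let $\W$ be the set of words occurring in the $f_j$.

\begin{thm}\label{thm-algebra}
Suppose that $\W$ satisfies $C(4)$, and let $\Lambda=\free{A}/I$. Then the following hold.
\begin{enumerate}[\rm (i)]
\item The algebra $\Lambda$ has a basis indexed by a regular language, described in Proposition~\ref{prop-basis}.
\item The algebra $\Lambda$ embeds in $M_d(\free{x,y})$ for some $d=O(N^2)$.
\item If the $f_j$ are homogeneous, then the Hilbert series of $\Lambda$ is rational.
\item Given $A$, $f_1,\ldots,f_r$, and $f\in\free{A}$, with the polynomials written as lists of terms, one can decide whether $f\in I$ in polynomial time, counting each field operation as one step.
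\end{enumerate}
\end{thm}

The theorem applies to the monoid algebra of any $C(4)$ monoid. It also applies, with probability tending to $1$, when the $f_j$ are arbitrary linear combinations of the random words considered in Section~\ref{sec-monoids}. By (ii), $\Lambda$ inherits two properties of $M_d(\free{x,y})$: it is residually finite-dimensional, and it embeds in a matrix ring over a division ring.

\subsection{Three subspaces}

The next lemma is the well-known classification of triples of subspaces; see~\cite{Gab}. We include a proof, which also shows that the basis can be found by Gaussian elimination.

\begin{lemma}\label{lem-three}
Let $P$, $S$, and $J$ be subspaces of a finite-dimensional vector space $U$. There is a basis $\B$ of $U$ such that $P$ and $S$ are spanned by subsets of $\B$, and $J$ is spanned by
\begin{enumerate}[\rm (i)]
\item a subset of $\B$, whose elements we call null; and
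\item differences $x_k-y_k$, where the $\{x_k,y_k\}$ are disjoint pairs of non-null elements of $\B$ with $x_k\in P\setminus S$ and $y_k\in S\setminus P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a basis $B_0$ of $P\cap S\cap J$. Extend it by $B_1$, $B_2$, and $B_3$ to bases of $P\cap S$, $P\cap J$, and $S\cap J$, respectively. Choose a basis $(j_k)$ of $J\cap(P+S)$ modulo $(P\cap J)+(S\cap J)$, and write $j_k=x_k-y_k$ with $x_k\in P$ and $y_k\in S$.

Suppose that $\sum c_kx_k=p+q$ with $p\in P\cap S$ and $q\in P\cap J$. Then $\sum c_kj_k-q=p-\sum c_ky_k$ lies in $S\cap J$, and so every $c_k$ is zero. Hence $B_0\cup B_1\cup B_2$ and the $x_k$ are linearly independent, and they extend to a basis of $P$. Similarly, $B_0\cup B_1\cup B_3$ and the $y_k$ extend to a basis of $S$.

These two bases share the basis $B_0\cup B_1$ of $P\cap S$, so their union is a basis of $P+S$. Add a basis $B_4$ of $J$ modulo $J\cap(P+S)$, and extend the result to a basis $\B$ of $U$. The null elements are those of $B_0\cup B_2\cup B_3\cup B_4$.
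\end{proof}

From now on, $U$ is the span of $\W$ and $J\subseteq U$ is the span of $f_1,\ldots,f_r$. For $s,t\in\Omega_0$, let $P_s$ be the span of the relation words with prefix $s$, and let $S_t$ be the span of those with suffix $t$. Fix a basis $\B(s,t)$ given by Lemma~\ref{lem-three} for $P_s$, $S_t$, and $J$. An element of $\B(s,t)$ has a \textit{left flag} if it lies in $P_s$, and a \textit{right flag} if it lies in $S_t$. Thus $x_k$ has only a left flag and $y_k$ has only a right flag. Since $P_\eps=S_\eps=U$, there are no pairs if $s=\eps$ or $t=\eps$.

Let $\overline{\B}(s,t)$ be the set of symbols obtained from $\B(s,t)$ by identifying the two elements of each pair. The symbols that come from pairs are called \textit{transparent}. The others are called \textit{opaque}, and they retain their flags and the property of being null or not. We regard the sets $\overline{\B}(s,t)$ as pairwise disjoint, and we let $B$ be the disjoint union of $A$ and these sets.

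\subsection{A basis}

Let $F=(g_0,\ldots,g_n)$ be a saturated frame, and let $H_F\subseteq\free{A}$ be the span of the words with frame $F$. By Theorem~\ref{thm-frames}, $\free{A}=\bigoplus_FH_F$. We identify $H_F$ with the subspace of $U^{\otimes n}$ spanned by the tensors $W_1\otimes\cdots\otimes W_n$ that come from fillings.

A \textit{basic filling} of $F$ is a tensor $b_1\otimes\cdots\otimes b_n$ with $b_i\in\B(s_{i-1},s_i)$ such that, for $0<i<n$, the element $b_i$ has a right flag or $b_{i+1}$ has a left flag. Its slot $i$ is \textit{open} if $b_{i-1}$ has a right flag and $b_{i+1}$ has a left flag. As before, conditions on non-existent slots are omitted.

\begin{lemma}\label{lem-ideal}
The basic fillings form a basis of $H_F$. Moreover, $I=\bigoplus_F(I\cap H_F)$, and $I\cap H_F$ is spanned by
\begin{enumerate}[\rm (i)]
\item the basic fillings having a null element in an open slot; and
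\item the differences of two basic fillings that agree except in one open slot, where they contain the two elements of a pair.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $U^{\otimes n}$ has two bases: the tensors of relation words, and the tensors of elements of the sets $\B(s_{i-1},s_i)$. For $0<i<n$, the subspace
\[
G_i=U^{\otimes(i-1)}\otimes(S_{s_i}\otimes U+U\otimes P_{s_i})\otimes U^{\otimes(n-i-1)}
\]
is spanned by a subset of either basis. Hence so is the intersection of the $G_i$. In the first basis this subset consists of the fillings, and in the second it consists of the basic fillings. This proves the first assertion.

The ideal $I$ is the sum of the subspaces $uJv$ with $u,v\in A^*$. By Theorem~\ref{thm-frames}, for fixed $u$ and $v$ the words $uWv$ with $W\in\W$ have the same frame, and their fillings differ only in one open slot. Conversely, every open slot arises in this way. Therefore $I=\bigoplus_F(I\cap H_F)$ and
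\[
I\cap H_F=\sum_{i=1}^nH_i^-\otimes J\otimes H_i^+ .
\]
Here $H_i^-$ is spanned by the tensors $W_1\otimes\cdots\otimes W_{i-1}$ that satisfy the filling condition at $s_1,\ldots,s_{i-2}$ and in which $W_{i-1}$ has suffix $s_{i-1}$. The space $H_i^+$ is defined symmetrically, and $H_1^-=H_n^+=K$.

By the argument of the first paragraph, $H_i^-$ is also spanned by the tensors $b_1\otimes\cdots\otimes b_{i-1}$ that satisfy the conditions for a basic filling and in which $b_{i-1}$ has a right flag. The same applies to $H_i^+$. The result now follows from the spanning set for $J$ in Lemma~\ref{lem-three}.
\end{proof}

Consider a sequence $c=(c_1,\ldots,c_n)$ with $c_i\in\overline{\B}(s_{i-1},s_i)$, and let $d_1,\ldots,d_m$ be its opaque terms in order. If $n\geq1$, then $c_1$ and $c_n$ are opaque, because $s_0=s_n=\eps$. We say that $c$ is \textit{reduced} if the following hold.
\begin{enumerate}[\rm (R1)]
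\item For every $k<m$, the symbol $d_k$ has a right flag or $d_{k+1}$ has a left flag.
\item There is no null $d_k$ such that $d_{k-1}$ has a right flag (or $k=1$) and $d_{k+1}$ has a left flag (or $k=m$).
\end{enumerate}
A basic filling \textit{lies over} $c$ if $c_i$ is the symbol of $b_i$ for every $i$. Let $L\subseteq B^*$ be the set of words $h_0c_1h_1\cdots c_nh_n$, where $F$ is a saturated frame and $c$ is reduced. Such a word determines both $F$ and $c$.

\begin{prop}\label{prop-basis}
Choose one basic filling over each reduced sequence of each saturated frame. The images of these elements form a basis of $\Lambda$, indexed by $L$. Basic fillings over the same sequence have the same image in $\Lambda$, and this image is zero if the sequence is not reduced.
\end{prop}

\begin{proof}
By Lemma~\ref{lem-ideal}, it suffices to prove three statements about a sequence $c$.
\begin{enumerate}[\rm (a)]
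\item Some basic filling lies over $c$ if and only if (R1) holds.
\item Any two basic fillings over $c$ are joined by exchanges of paired elements in open slots.
\item If (R1) holds, then some basic filling over $c$ has a null element in an open slot if and only if (R2) fails.
\end{enumerate}
Let $d$ and $d'$ be consecutive opaque terms, separated by $l\geq0$ transparent terms. To obtain a basic filling we must choose, for each transparent term, either the element $x$ or the element $y$ of its pair. Choices separated by an opaque term are independent.

An $x$ has no right flag and a $y$ has no left flag, so an $x$ cannot be followed by a $y$. Hence the choices between $d$ and $d'$ have the pattern $y^qx^{l-q}$ for some $0\leq q\leq l$. There are four cases.
\begin{itemize}
\item If $d$ has no right flag and $d'$ has no left flag, then no pattern is allowed.
\item If $d$ has no right flag and $d'$ has a left flag, then only $x^l$ is allowed.
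\item If $d$ has a right flag and $d'$ has no left flag, then only $y^l$ is allowed.
\item If $d$ has a right flag and $d'$ has a left flag, then every $q$ is allowed. The patterns for $q$ and $q+1$ differ in a single slot. This slot is preceded by $d$ or a $y$, and followed by an $x$ or $d'$, and so it is open.
\end{itemize}
This proves (a) and (b).

In the last three cases, the slot immediately before $d'$ can hold an element with a right flag if and only if $d$ has a right flag. Likewise, the slot immediately after $d$ can hold an element with a left flag if and only if $d'$ has a left flag. Applying this on both sides of a null term $d_k$ proves (c).
\end{proof}

Conditions (R1) and (R2) are checked by a deterministic automaton over $B$ with four states $(\sigma,\tau)\in\{0,1\}^2$. The initial state is $(1,0)$, and the final states are those with $\tau=0$. Letters of $A$ and transparent symbols do not change the state. On reading an opaque symbol $d$, the automaton rejects if $\sigma=0$ and $d$ has no left flag, or if $\tau=1$ and $d$ has a left flag. Otherwise it moves to $(\sigma',\tau')$, where $\sigma'=1$ exactly when $d$ has a right flag, and $\tau'=1$ exactly when $d$ is null and $\sigma=1$.

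Saturation is checked by the gap states of Proposition~\ref{prop-trans}. The remaining conditions for membership of $L$ involve only adjacent letters and the two ends of the word. So $L$ is regular, and Theorem~\ref{thm-algebra}(i) is proved.

\begin{ex}
Let $r=1$ and $f_1=ab+ca+ada$. The only non-empty piece is $a$, so $C(4)$ holds and $\Omega=\{a\}$. We may take $\B(a,a)$ to consist of $ada$ and the pair $x=ab+ada$, $y=-ca$. We may also take $\B(\eps,a)=\{ca,ada,f_1\}$ and $\B(a,\eps)=\{ab,ada,f_1\}$, with $f_1$ null.

Consider the frame $F=(\eps,a^{-1},\ldots,a^{-1},\eps)$ with $n\geq2$ slots. If $f_1$ is in the first slot, then (R1) forces the next opaque term to have a left flag, and then (R2) fails. The last slot is similar. All the remaining sequences are reduced, and so $H_F$ contributes $2^n$ elements to the basis of $\Lambda$.
\end{ex}

\subsection{The embedding and the Hilbert series}

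Define a linear map $\Phi\colon\free{A}\to\free{B}$ as follows. A basic filling over a sequence $c$ is sent to $h_0c_1h_1\cdots c_nh_n$ if $c$ is reduced, and to $0$ otherwise. By Proposition~\ref{prop-basis}, $\ker\Phi=I$. Thus $\Phi(f)$ is a normal form for the element of $\Lambda$ represented by $f$.

\begin{proof}[Proof of Theorem~\ref{thm-algebra}(ii)]
Let $\pi_{s,t}$ be the linear map from $U$ to the span of $\overline{\B}(s,t)$ that sends each element of $\B(s,t)$ to its symbol. By linearity, if $w$ has filling $(W_1,\ldots,W_n)$, then $\Phi(w)$ is obtained by expanding
\[
h_0\,\pi_{s_0,s_1}(W_1)\,h_1\cdots\pi_{s_{n-1},s_n}(W_n)\,h_n
\]
and retaining the terms accepted by the four-state automaton.

Let $\Delta(c)$ be the $4\times4$ transition matrix of that automaton for the letter $c\in B$. Let $\alpha$ and $\beta$ be the indicator row and column of its initial and final states. Define $\omega\colon\Sigma^*\to M_4(\free{B})$ by
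\[
\omega(a)=a\,\Delta(a)\quad(a\in A),\qquad
\omega(s,W,t)=\sum_c e_c\,c\,\Delta(c),\quad\text{where }\pi_{s,t}(W)=\sum_ce_c\,c\text{ and }e_c\in K.
\]
Then
\begin{equation}\label{eq-phi}
\Phi(w)=\alpha\,\omega(\kappa(w))\,\beta .
\end{equation}
By Corollary~\ref{cor-rep}, $\Phi$ has a linear representation of dimension $O(N^2)$. Since $\ker\Phi=I$ is an ideal, Lemma~\ref{lem-min} gives a homomorphism $\free{A}\to M_d(\free{B})$ with kernel $I$ and $d=O(N^2)$. Finally, $\free{B}$ embeds in $\free{x,y}$ by sending the $j$th letter of $B$ to $x^jy$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-algebra}(iii)]
The subspaces $P_s$, $S_t$, and $J$ are graded. By applying Lemma~\ref{lem-three} in each degree, we may assume that every $\B(s,t)$ is homogeneous and that paired elements have the same degree. Give each letter of $A$ weight $1$, and each $c\in\overline{\B}(s,t)$ weight $\deg c-|t|$. The basis element of $\Lambda$ indexed by a word of $L$ is then homogeneous, and its degree is the total weight of that word.

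Take a deterministic automaton for $L$ in which every state lies on an accepting path. Every cycle has positive weight, since otherwise $\Lambda$ would have a basis element of negative degree or infinitely many of the same degree. Let $E(z)$ be the adjacency matrix in which an edge of weight $k$ contributes $z^k$. Then $\sum_{j\geq0}E(z)^j$ converges over $\mathbb{Q}((z))$ to $(1-E(z))^{-1}$. The Hilbert series is a sum of entries of this matrix, and so it is rational.
\end{proof}

\subsection{Complexity}

The polynomial $\Phi(f)$ can have exponentially many terms. Algorithm~\ref{alg} tests whether it is zero without expanding it, using the standard zero test for rational series~\cite{Sch}.

\begin{algorithm}[h]
\caption{-- \textbf{InIdeal}$(f)$}\label{alg}
\textbf{Input:} A $C(4)$ presentation $\free{A}/(f_1,\ldots,f_r)$ and $f=\sum_je_jw_j$ with $e_j\in K$ and $w_j\in A^*$.\\
\textbf{Output:} Yes if $f\in I$, and No otherwise.
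\begin{algorithmic}[1]
\STATE construct the transducer of Proposition~\ref{prop-trans} and the bases $\B(s,t)$
\STATE compute $\kappa(w_j)$ for every $j$
\STATE construct a linear representation $(\lambda,\mu,\gamma)$ over $K$ of the map sending $z\in B^*$ to its coefficient in $\Phi(f)$
\STATE $E\gets K\lambda$
\WHILE{$E\mu(b)\not\subseteq E$ for some $b\in B$}
\STATE $E\gets E+E\mu(b)$
\ENDWHILE
\RETURN Yes if $E\gamma=0$, and No otherwise
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm-algebra}(iv)]
Line 1 takes polynomial time, since there are at most $N^2$ bases and each is found by Gaussian elimination. In particular, $|B|\leq|A|+N^3$. Line 2 consists of finding an accepting path for each $w_j$.

By~\eqref{eq-phi}, $\Phi(w_j)$ is obtained from a product of $|\kappa(w_j)|\leq|w_j|$ matrices of size $4$ whose entries are linear forms in $B$. So its coefficients are computed by a $K$-weighted automaton over $B$ with $|\kappa(w_j)|+1$ layers of four states, the edges between successive layers being given by these matrices. The disjoint union of these automata, with initial weights multiplied by the $e_j$, gives the representation in line 3. Its dimension is at most $4\sum_j(|w_j|+1)$.

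Each iteration of the loop increases $\dim E$, so the loop ends after polynomially many field operations. At that point $E$ is the span of all the rows $\lambda\mu(z)$ with $z\in B^*$. Hence $E\gamma=0$ if and only if $\Phi(f)=0$, that is, if and only if $f\in I$.
\end{proof}

\section{A non-linear $C(3)$ monoid}\label{sec-c3}

We end by showing that $C(4)$ cannot be replaced by $C(3)$ in either embedding theorem. Let $M$ be the monoid with generators $x,y,z,b_0,b_1,b_2,c_0,c_1,c_2,d_0$ and relations
\[
xb_ky=yb_kx,\quad xb_ky=yc_kx\quad(k=0,1,2),\qquad zc_0y=yd_0z,\qquad zc_1y=zc_2y.
\]
The thirteen relation words have length $3$, and no word of length $2$ occurs twice in them. So the presentation satisfies $C(3)$. For $i,j\geq1$ and $k\in\{1,2\}$, put
\[
p_{i,k}=zc_0(xb_0)^{i-1}xb_k\qquad\text{and}\qquad q_j=(yb_0)^{j-1}y.
\]

\begin{lemma}\label{lem-half}
In $M$ we have $p_{i,1}q_j\equiv p_{i,2}q_j$ if and only if $j>i$.
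\end{lemma}

\begin{proof}
The word $p_{i,k}q_j$ alternates between letters from $\{x,y,z\}$, whose positions we call \textit{sites}, and the other letters, which we call \textit{separators}. We number the sites from $1$, and separator $l$ is the one between sites $l$ and $l+1$. Initially the sites spell $zx^iy^j$. Separator $i+1$ has subscript $k$, and all the others have subscript $0$. Each relation acts on two adjacent sites and the separator between them.

Suppose that $j>i$. Move all the $x$'s to the right of all the $y$'s by adjacent exchanges. Each of the separators $2,\ldots,i+1$ is involved at least once. For the last exchange at each of these, use the relation that replaces the letter $b$ by $c$, and for all other exchanges use the relation that preserves $b$. Since $j>i$, the resulting word is $z(c_0y)^ic_kyv$, where $v$ does not depend on $k$. This is equivalent to $(yd_0)^izc_kyv$. The last relation shows that the words for $k=1$ and $k=2$ are equivalent.

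Now suppose that $j\leq i$, and start from $p_{i,1}q_j$. Every relation except the last preserves the number of $y$'s and the subscript of each separator, and keeps $z$ to the left of every $x$. The first application of the last relation would therefore require $z$ at site $i+1$ and $y$ at site $i+2$. Sites $1,\ldots,i$ would then also hold $y$'s, which is impossible as there are only $j$ of them. So the last relation is never applied, and separator $i+1$ always has subscript $1$.
\end{proof}

\begin{thm}
The $C(3)$ monoid $M$ is not equationally Noetherian, and it does not embed in $M_d(\F)$ for any $d$ and any commutative ring or division ring $\F$. Moreover, for every field $K$, the $C(3)$ algebra $K[M]$ does not embed in a matrix algebra over a free algebra.
\end{thm}

\begin{proof}
Consider the equations $p_{i,1}T=p_{i,2}T$, for $i\geq1$, in one unknown $T$. By Lemma~\ref{lem-half}, $q_{n+1}$ satisfies the first $n$ equations but not the next. So the system is not equivalent to any finite subsystem.

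Suppose that $\rho\colon M\to M_d(\F)$ is an embedding, and put $D_i=\rho(p_{i,1})-\rho(p_{i,2})$. Then $D_i\rho(q_{n+1})=0$ for $i\leq n$, while $D_{n+1}\rho(q_{n+1})\neq0$. Hence the left $\F$-spans of $D_1,\ldots,D_n$ form a strictly increasing chain of submodules of $M_d(\F)$. This is impossible if $\F$ is a division ring. If $\F$ is commutative, then we may replace it by the subring generated by the entries of the images of $1$ and the ten generators. This ring is Noetherian, and again we have a contradiction.

The last assertion follows because every free algebra embeds in a division ring~\cite{Cohn}.
\end{proof}

\begin{thebibliography}{AKPR23}

\bibitem[Ago13]{Agol}
I.~Agol. The virtual Haken conjecture (with an appendix by I.~Agol, D.~Groves, and J.~Manning). \textit{Doc. Math.}, 18:1045--1087, 2013.

\bibitem[AL85]{AL}
M.~H. Albert and J.~Lawrence. A proof of Ehrenfeucht's conjecture. \textit{Theoret. Comput. Sci.}, 41:121--123, 1985.

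\bibitem[AKPR20]{AKPR}
A.~Atkarskaya, A.~Kanel-Belov, E.~Plotkin, and E.~Rips. Group-like small cancellation theory for rings. arXiv:2010.02836, 2020.

\bibitem[Ber79]{Ber}
J.~Berstel. \textit{Transductions and Context-Free Languages}. Teubner, 1979.

\bibitem[BGS26]{BGS}
G.~Blachar, B.~Greenfeld, and M.~Shideler. Random semigroups \`a la Gromov. arXiv:2610.39673, 2026.

\bibitem[Bor85]{Bor}
V.~V. Borisenko. Matrix representations of finitely presented algebras specified by a finite set of words. \textit{Vestnik Moskov. Univ. Ser. 1 Mat. Mekh.}, (4):75--77, 1985.

\bibitem[Coh06]{Cohn}
P.~M. Cohn. \textit{Free Ideal Rings and Localization in General Rings}. Cambridge University Press, 2006.

\bibitem[Fli74]{Fli}
M.~Fliess. Matrices de Hankel. \textit{J. Math. Pures Appl.}, 53:197--222, 1974.

\bibitem[Gab72]{Gab}
P.~Gabriel. Unzerlegbare Darstellungen I. \textit{Manuscripta Math.}, 6:71--103, 1972.

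\bibitem[Gub86]{Guba}
V.~S. Guba. Equivalence of infinite systems of equations in free groups and semigroups to finite subsystems. \textit{Mat. Zametki}, 40:321--324, 1986.

\bibitem[HW08]{HW}
F.~Haglund and D.~T. Wise. Special cube complexes. \textit{Geom. Funct. Anal.}, 17:1551--1620, 2008.

\bibitem[Kam09a]{K1}
M.~Kambites. Small overlap monoids I: the word problem. \textit{J. Algebra}, 321:2187--2205, 2009.

\bibitem[Kam09b]{K2}
M.~Kambites. Small overlap monoids II: automatic structures and normal forms. \textit{J. Algebra}, 321:2302--2316, 2009.

\bibitem[Kam11a]{Kgen}
M.~Kambites. Generic complexity of finitely presented monoids and semigroups. \textit{Comput. Complexity}, 20:21--50, 2011.

\bibitem[Kam11b]{K3}
M.~Kambites. A note on the definition of small overlap monoids. \textit{Semigroup Forum}, 83:499--512, 2011.

\bibitem[MT21]{MT}
J.~D. Mitchell and M.~Tsalakou. An explicit algorithm for normal forms in small overlap monoids. arXiv:2105.12125, 2021.

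\bibitem[Rem71]{Remmers}
J.~H. Remmers. \textit{Some Algorithmic Problems for Semigroups: A Geometric Approach}. PhD thesis, University of Michigan, 1971.

\bibitem[Sak87]{Sak}
J.~Sakarovitch. Easy multiplications I. The realm of Kleene's theorem. \textit{Inform. and Comput.}, 74:173--197, 1987.

\bibitem[Sch61]{Sch}
M.-P. Sch\"utzenberger. On the definition of a family of automata. \textit{Information and Control}, 4:245--270, 1961.

\bibitem[Wis04]{Wise}
D.~T. Wise. Cubulating small cancellation groups. \textit{Geom. Funct. Anal.}, 14:150--214, 2004.

\end{thebibliography}

\end{document}
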